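# A maximum-principle approach to diffusion in thin layers separated by semi-permeable membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Bobrowski says that the Feller semigroups describing diffusion in two thin layers, separated by a sticky semi-permeable membrane, converge to the semigroup of a diffusion on the two sides of the membrane, with jumps between the sides. We give a short proof of this theorem and of the accompanying generation result. A maximum principle for pairs of points shows that solutions become flat across each layer, and the transmission conditions turn out to be an evolution equation for their vertical averages. No spectral theory, formula for a resolvent, or convergence theorem for semigroups is needed. The argument also gives convergence in the operator norm, with an explicit rate of optimal order.

## 1. Introduction

This paper concerns the heat equation
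$$\partial_t u=\Delta_{3D}u \tag{1.1}$$
in two layers of thickness $\varepsilon$ that lie on opposite sides of a flat membrane. A particle that meets the membrane may cling to it for some time, and may cross it. Bobrowski [3, Theorem 3.1] proved that, as $\varepsilon\to0$, solutions of (1.1) converge uniformly to pairs $(u^-,u^+)$ of functions on the membrane that satisfy
$$\partial_t\binom{u^-}{u^+}=\binom{\Delta_{2D}u^-}{\Delta_{2D}u^+}+B\binom{u^-}{u^+},\qquad B=\begin{pmatrix}-\alpha&\alpha\\ \beta&-\beta\end{pmatrix}. \tag{1.2}$$
The jump intensities $\alpha$ and $\beta$ are the permeability coefficients of the membrane. Its stickiness affects only the initial condition for (1.2).

We derive this theorem from two observations. First, the transmission conditions prescribe exactly the rate of change of certain weighted vertical averages of the solution. Second, a comparison of values at two points of a vertical segment shows that the solution quickly approaches these averages. The variation of constants formula then finishes the proof. The paper [3] also contains a separate analysis in $L^2$, which we do not revisit.

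The study of thin domains goes back to Hale and Raugel [8], but the works closest to ours are [3] and its successors. The proof in [3] starts from the long-time behaviour of sticky Brownian motion on an interval. This is obtained from an explicit resolvent, a cosine family, compactness, irreducibility and a theorem of Perron–Frobenius type, with a separate argument for an absorbing endpoint. The layers are then coupled by Greiner's boundary perturbation [7], and the limit is taken by Kurtz's singular perturbation theorem. Gregosiewicz [6] treats sticky diffusions on graphs with the same last two tools and an explicit complex resolvent. In [4], averaging principles of this type are deduced from a formula for the resolvent of a concatenation of processes. For membranes that are not sticky and initial data in $W^{2,1}$, Banasiak, Falkiewicz and Namayanja [2] obtain error estimates by asymptotic analysis.

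Our proof differs from these in that its one substantial estimate, Lemma 2.2, uses only the first and second derivative tests, and covers reflecting, sticky and absorbing membranes at once. Several ideas are borrowed. Doubling the space variable is Kruzhkov's method, as developed by Andrews and Clutterbuck [1]. Weighted oscillation seminorms are used to prove decay by Porretta [10]. Splitting a solution into its average and a remainder is standard (see [2, 8]), and the reduction to the vertical variable follows [3]. What we add is a two-point estimate that allows an inhomogeneous sticky boundary condition, and the resulting direct proof.

## 2. Analysis in $C$

### 2.1. The main result; rate of convergence

All functions are real, and $\|\cdot\|$ is the maximum norm. A *Feller semigroup* is a strongly continuous semigroup of positive contractions. It is *conservative* if it preserves constants.

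Let $\mathcal B\subset\mathbb R^2$ be bounded, open and connected, with boundary of class $C^{2,\kappa}$, $\kappa\in(0,1]$. After the vertical variable is divided by $\varepsilon\in(0,1]$, the two layers become
$$\Omega=\overline{\mathcal B}\times U,\qquad U=[-1,0-]\cup[0+,1],$$
where $0-$ and $0+$ are distinct points. We write $(\xi,z)$ for a point of $\Omega$, with $\xi=(x,y)$.

Fix stickiness coefficients $p,q\in[0,1]$ and permeability coefficients $\alpha,\beta\ge0$. Fix also Borel probability measures $\mu$ on $[-1,0-]$ and $\nu$ on $[0+,1]$, which describe the position of a particle after a crossing. Let
$$\mathfrak A_\varepsilon=\partial_x^2+\partial_y^2+\varepsilon^{-2}\partial_z^2 .$$
The domain of $\mathfrak A_\varepsilon$ consists of those $u\in C(\Omega)$ for which

- $u$ is of class $C^2$ in each closed layer, and $u(\cdot,z)\in C^{2,\kappa}(\overline{\mathcal B})$ for every $z$;
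- the normal derivative of $u$ vanishes on $\partial\mathcal B\times U$ and at $z=\pm1$;
- for every $\xi$, the function $g=u(\xi,\cdot)$ satisfies the transmission conditions

$$\begin{aligned}
p\,g''(0-)+(1-p)\,g'(0-)&=\varepsilon^2\alpha\Big[\int g\,d\nu-g(0-)\Big],\\
q\,g''(0+)-(1-q)\,g'(0+)&=\varepsilon^2\beta\Big[\int g\,d\mu-g(0+)\Big].
\end{aligned}\tag{2.1}$$

Let $\Delta_{2D}$ be the Laplace operator on the functions in $C^{2,\kappa}(\overline{\mathcal B})$ with vanishing normal derivative. Its closure, denoted $\Delta$, generates a conservative Feller semigroup in $C(\overline{\mathcal B})$ [5, p. 369]. We identify a pair $(u^-,u^+)\in C(\overline{\mathcal B})^2$ with the function on $\Omega$ equal to $u^-(\xi)$ in the lower layer and to $u^+(\xi)$ in the upper layer. Such functions will be called *flat*. The limit generator is the bounded perturbation
$$\mathfrak B=\begin{pmatrix}\Delta&0\\0&\Delta\end{pmatrix}+B,\qquad D(\mathfrak B)=D(\Delta)\times D(\Delta).$$

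In the same way, $\mathbb R^2$ is identified with the functions on $U$ that are constant on each of its two intervals. For $g\in C(U)$ put
$$Pg=\Big(p\,g(0-)+(1-p)\int_{-1}^0g(z)\,dz,\quad q\,g(0+)+(1-q)\int_0^1g(z)\,dz\Big),$$
and let $\operatorname{osc}g$ be the maximum of $|g(z)-g(z')|$ over $z,z'$ in the same interval of $U$. For $u\in C(\Omega)$ put
$$(\mathcal P_{p,q}u)(\xi,\cdot)=P\,u(\xi,\cdot),\qquad \operatorname{osc}u=\max_\xi\operatorname{osc}u(\xi,\cdot).$$

**Theorem 2.1.** *Each $\mathfrak A_\varepsilon$ is closable, and its closure generates a conservative Feller semigroup in $C(\Omega)$. With $\gamma=\max(\alpha,\beta)$, for all $u\in C(\Omega)$ and $t\ge0$,*
$$\big\|e^{t\overline{\mathfrak A_\varepsilon}}u-e^{t\mathfrak B}\mathcal P_{p,q}u\big\|\le 3e^{-t/(3\varepsilon^2)}\operatorname{osc}u+6\gamma\varepsilon^2(7+2\gamma t)\|u\|. \tag{2.2}$$
*In particular,*
$$\lim_{\varepsilon\to0}e^{t\overline{\mathfrak A_\varepsilon}}u=e^{t\mathfrak B}\mathcal P_{p,q}u,\qquad u\in C(\Omega),\ t>0. \tag{2.3}$$

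Formula (2.3) is Theorem 3.1 of [3]. Since $\operatorname{osc}u\le2\|u\|$, estimate (2.2) shows that the convergence holds in the operator norm, uniformly for $t$ in compact subsets of $(0,\infty)$. For flat $u$ the first term vanishes, and the convergence is uniform on compact subsets of $[0,\infty)$. The bound does not depend on $p,q,\mu,\nu$ or $\mathcal B$.

The order $\varepsilon^2$ cannot be improved. Take $p=q=0$, $\alpha=\beta=1$, $\mu=\delta_{0-}$, $\nu=\delta_{0+}$, and let $k\in(0,\pi/2)$ solve $k\tan k=2\varepsilon^2$. The function equal to $\cos k(1-z)$ in the upper layer and to $-\cos k(1+z)$ in the lower one has norm $1$, and is an eigenfunction of $\mathfrak A_\varepsilon$ with eigenvalue $-k^2/\varepsilon^2$. At time $t$, the distance of the corresponding solution from the flat functions is
$$\tfrac12e^{-tk^2/\varepsilon^2}(1-\cos k)\sim\tfrac12e^{-2t}\varepsilon^2 .$$

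Besides the property of $\Delta$ quoted above, which is needed to state the theorem, we use two textbook facts.

**(a)** Let $S$ be a compact metric space. An operator $A$ in $C(S)$ satisfies the *positive maximum principle* if $Af(s)\le0$ whenever $f\in D(A)$ and $f(s)=\max f\ge0$. Feller generators have this property. Conversely, a densely defined $A$ with this property is closable and satisfies $\|f-Af\|\ge\|f\|$. If in addition $I-A$ has dense range, then $\overline A$ generates a Feller semigroup [5, Section 1.2 and p. 165].

**(b)** If $A$ generates a strongly continuous semigroup, then $e^{tA}f=\lim_{n\to\infty}(I-\frac tnA)^{-n}f$. For $f\in D(A)$, the function $e^{tA}f$ is the only continuously differentiable solution of $v'=Av$, $v(0)=f$ [9, Theorems 1.8.3 and 4.1.3].

### 2.2. A building block: a two-point maximum principle in $[0,1]$

The oscillation of a solution to the heat equation need not start to decrease at once. We therefore replace it by an equivalent seminorm that does. Let $w(d)=1+3d-d^2$. On $[0,1]$ we have
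$$1\le w\le3,\qquad w'\ge1,\qquad w''=-2 .$$
For $h\in C[0,1]$ define
$$[h]=\max_{0\le a\le b\le1}\frac{|h(b)-h(a)|}{w(b-a)},$$
so that $[h]\le\max h-\min h\le3[h]$. For $r\in[0,1]$ and $h\in C^2[0,1]$, let
$$L_rh=r\,h''(0)-(1-r)\,h'(0).$$

**Lemma 2.2.** *Let $h\in C^2[0,1]$ satisfy $h'(1)=0$. For all $r\in[0,1]$ and $\tau>0$,*
$$[h]\le\max\Big\{\frac{[h-\tau h'']}{1+\tau/3},\ |L_rh|\Big\}.$$

*Proof.* We may assume that $m=[h]>0$. Replacing $h$ by $-h$ if necessary, choose $a<b$ with $h(b)-h(a)=m\,w(b-a)$.

The function $s\mapsto h(s)-m\,w(s-a)$ attains its maximum over $[a,1]$ at $b$. Its derivative at $1$ is negative, so $b<1$. Hence $h''(b)\le-2m$.

Likewise, $s\mapsto h(s)+m\,w(b-s)$ attains its minimum over $[0,b]$ at $a$. Hence $h''(a)\ge2m$ if $a>0$, and $h'(0)\ge m\,w'(b)\ge m$ if $a=0$.

If $h''(a)<-m$, we must therefore have $a=0$, and
$$L_rh\le-rm-(1-r)m=-m .$$
If $h''(a)\ge-m$, then $h''(b)-h''(a)\le-m$, and
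$$(h-\tau h'')(b)-(h-\tau h'')(a)\ge m\,w(b-a)+\tau m\ge(1+\tau/3)\,m\,w(b-a).$$
In either case the claimed inequality follows. $\square$

### 2.3. The vertical component: generation

For $g\in C(U)$ and $s\in[0,1]$, write $g^-(s)=g(-s)$ and $g^+(s)=g(s)$, with $g^\pm(0)=g(0\pm)$. Define $L:C^2(U)\to\mathbb R^2$ and $\Phi:C(U)\to\mathbb R^2$ by
$$Lg=(L_pg^-,L_qg^+),\qquad \Phi g=\Big(\alpha\Big[\int g\,d\nu-g(0-)\Big],\ \beta\Big[\int g\,d\mu-g(0+)\Big]\Big).$$
Then $\|\Phi\|\le2\gamma$, and $\Phi$ coincides with $B$ on $\mathbb R^2$. Conditions (2.1) read $Lg=\varepsilon^2\Phi g$, so the vertical part of $\mathfrak A_\varepsilon$ is
$$A^\varepsilon g=\varepsilon^{-2}g'',\qquad D(A^\varepsilon)=\{g\in C^2(U):\ g'(-1)=g'(1)=0,\ Lg=\varepsilon^2\Phi g\}.$$

**Proposition 2.3.** *The operator $A^\varepsilon$ generates a conservative Feller semigroup in $C(U)$.*

*Proof.* *Density.* The domain is the common kernel of four linear functionals on $C^2(U)$. A bounded functional $\varphi$ on $C(U)$ that vanishes on $D(A^\varepsilon)$ is thus, on $C^2(U)$, a linear combination of these four. Since $\Phi$ is bounded, the same combination of $g'(-1)$, $g'(1)$, $L_pg^-$ and $L_qg^+$ is bounded by a multiple of $\|g\|$.

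However, $g'$ and $g''$ can be given arbitrary values at the four endpoints while $\|g\|$ is as small as we wish: multiply a quadratic vanishing at the endpoint by a narrow cut-off function. So all four coefficients vanish, and $\varphi=0$. By the Hahn–Banach theorem, $D(A^\varepsilon)$ is dense.

*Maximum principle.* Let $g\in D(A^\varepsilon)$ attain its maximum at $z$. If $z\ne0\pm$, then $g'(z)=0$, and so $g''(z)\le0$. If $z=0+$, both terms on the right of
$$q\,g''(0+)=(1-q)\,g'(0+)+\varepsilon^2\beta\Big[\int g\,d\mu-g(0+)\Big]$$
are non-positive. For $q>0$ this gives $g''(0+)\le0$. For $q=0$ it gives $g'(0+)=0$, and again $g''(0+)\le0$. The point $0-$ is symmetric.

*Range.* Given $f\in C(U)$, the solutions $g\in C^2(U)$ of $g-\varepsilon^{-2}g''=f$ depend on four constants. The requirement $g\in D(A^\varepsilon)$ is a system of four linear equations for these constants. By (a), $I-A^\varepsilon$ is injective, so the homogeneous system has only the zero solution. The system is therefore solvable, and $I-A^\varepsilon$ is onto.

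By (a), the closure of $A^\varepsilon$ is a Feller generator. As $I-\overline{A^\varepsilon}$ is an injective extension of the surjective operator $I-A^\varepsilon$, the closure equals $A^\varepsilon$. Finally, $1\in D(A^\varepsilon)$ and $A^\varepsilon1=0$. $\square$

### 2.4. The vertical component: passage to the limit

The weights in $P$ are matched to the transmission conditions. Indeed, if $g'(\pm1)=0$, integrating $g''$ over each interval gives $Pg''=Lg$. Consequently,
$$PA^\varepsilon g=\Phi g,\qquad g\in D(A^\varepsilon). \tag{2.4}$$
No $\varepsilon$ appears on the right, and $\Phi$ acts as $B$ on functions that are constant on each interval. It remains to show that solutions are close to such functions.

**Proposition 2.4.** *For $g\in C(U)$ and $t\ge0$,*
$$\|e^{tA^\varepsilon}g-e^{tB}Pg\|\le3e^{-t/(3\varepsilon^2)}\operatorname{osc}g+6\gamma\varepsilon^2(7+2\gamma t)\|g\|. \tag{2.5}$$

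*Proof.* By continuity, we may assume that $g\in D(A^\varepsilon)$ and $t>0$. Write $v(t)=e^{tA^\varepsilon}g$.

*Step 1: the solution is close to its averages.* For $f\in C(U)$ put $[f]=\max\{[f^-],[f^+]\}$. This is a continuous seminorm. Each coordinate of $Pf$ is an average of $f$ over the corresponding interval, so
$$[f]\le\operatorname{osc}f,\qquad \|f-Pf\|\le\operatorname{osc}f\le3[f]. \tag{2.6}$$

Fix $n$, and let $\tau=t/(n\varepsilon^2)$ and $g_j=(I-\frac tnA^\varepsilon)^{-j}g$. For $j\ge1$ we have $g_j\in D(A^\varepsilon)$ and $\|g_j\|\le\|g\|$. Moreover,
$$g_j-\tau g_j''=g_{j-1},\qquad \|Lg_j\|=\varepsilon^2\|\Phi g_j\|\le2\gamma\varepsilon^2\|g\| .$$
Lemma 2.2, applied to $g_j^-$ with $r=p$ and to $g_j^+$ with $r=q$, gives
$$[g_j]\le\max\{(1+\tau/3)^{-1}[g_{j-1}],\ 2\gamma\varepsilon^2\|g\|\}.$$
By induction,
$$[g_n]\le\max\{(1+\tau/3)^{-n}[g],\ 2\gamma\varepsilon^2\|g\|\}.$$
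Letting $n\to\infty$ and using (b) and (2.6), we obtain, for every $t>0$,
$$\|v(t)-Pv(t)\|\le3e^{-t/(3\varepsilon^2)}\operatorname{osc}g+6\gamma\varepsilon^2\|g\|. \tag{2.7}$$

*Step 2: the averages follow the limit equation.* By (2.4),
$$(Pv)'=\Phi v=BPv+\Phi(v-Pv),$$
and therefore
$$Pv(t)-e^{tB}Pg=\int_0^te^{(t-s)B}\,\Phi\big(v(s)-Pv(s)\big)\,ds .$$
The matrices $e^{sB}$, $s\ge0$, are stochastic, so they have norm $1$. By (2.7) and $\operatorname{osc}g\le2\|g\|$,
$$\|Pv(t)-e^{tB}Pg\|\le2\gamma\|g\|\int_0^t\big(6e^{-s/(3\varepsilon^2)}+6\gamma\varepsilon^2\big)\,ds\le\gamma\varepsilon^2(36+12\gamma t)\|g\| .$$
Adding this to (2.7) gives (2.5). $\square$

### 2.5. The semigroups in the two layers

For $f\in C(\overline{\mathcal B})$ and $g\in C(U)$, let $(f\otimes g)(\xi,z)=f(\xi)g(z)$. By the Stone–Weierstrass theorem, such products span a dense subspace of $C(\Omega)$.

**Proposition 2.5.** *The operator $\mathfrak A_\varepsilon$ is closable, its closure generates a conservative Feller semigroup, and*
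$$e^{t\overline{\mathfrak A_\varepsilon}}(f\otimes g)=e^{t\Delta}f\otimes e^{tA^\varepsilon}g,\qquad f\in C(\overline{\mathcal B}),\ g\in C(U). \tag{2.8}$$

*Proof.* If $f\in D(\Delta_{2D})$ and $g\in D(A^\varepsilon)$, then $f\otimes g\in D(\mathfrak A_\varepsilon)$ and
$$\mathfrak A_\varepsilon(f\otimes g)=\Delta f\otimes g+f\otimes A^\varepsilon g. \tag{2.9}$$
In particular, $\mathfrak A_\varepsilon$ is densely defined. For $u\in D(\mathfrak A_\varepsilon)$, the sections $u(\cdot,z)$ and $u(\xi,\cdot)$ belong to $D(\Delta_{2D})$ and $D(A^\varepsilon)$, respectively. Hence $\mathfrak A_\varepsilon$ inherits the positive maximum principle from these two operators, and is closable by (a). Approximating $f$ in the graph norm, we extend (2.9) to all $f\in D(\Delta)$, with $\overline{\mathfrak A_\varepsilon}$ on the left.

For $f\in D(\Delta)$ and $g\in D(A^\varepsilon)$, let $V(t)$ be the right-hand side of (2.8). Then $V$ and $V'$ are bounded and continuous, and $V'=\overline{\mathfrak A_\varepsilon}V$ by the extended formula (2.9). Since $\overline{\mathfrak A_\varepsilon}$ is closed,
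$$(I-\overline{\mathfrak A_\varepsilon})\int_0^\infty e^{-t}V(t)\,dt=\int_0^\infty e^{-t}\big(V(t)-V'(t)\big)\,dt=f\otimes g .$$
Thus $I-\overline{\mathfrak A_\varepsilon}$ has dense range, and so does $I-\mathfrak A_\varepsilon$. By (a), $\overline{\mathfrak A_\varepsilon}$ is a Feller generator. It is conservative because $\mathfrak A_\varepsilon1=0$. The uniqueness in (b) gives (2.8) for $f\in D(\Delta)$ and $g\in D(A^\varepsilon)$, and the general case follows by density. $\square$

*Proof of Theorem 2.1.* Only (2.2) remains to be proved. Both of its sides are continuous in $u$, so we may take $u=\sum_{i=1}^Nf_i\otimes g_i$. The matrix $B$ commutes with the semigroup generated by the diagonal part of $\mathfrak B$. Hence
$$e^{t\mathfrak B}\mathcal P_{p,q}(f_i\otimes g_i)=e^{t\Delta}f_i\otimes e^{tB}Pg_i. \tag{2.10}$$

Fix $t$ and $\xi$, and define $g\in C(U)$ by
$$g(z)=\sum_{i=1}^N(e^{t\Delta}f_i)(\xi)\,g_i(z)=\big(e^{t\Delta}u(\cdot,z)\big)(\xi).$$
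Since $e^{t\Delta}$ is a linear contraction, $\|g\|\le\|u\|$ and $\operatorname{osc}g\le\operatorname{osc}u$. By (2.8) and (2.10),
$$\big(e^{t\overline{\mathfrak A_\varepsilon}}u-e^{t\mathfrak B}\mathcal P_{p,q}u\big)(\xi,\cdot)=e^{tA^\varepsilon}g-e^{tB}Pg .$$
Applying Proposition 2.4 and taking the maximum over $\xi$, we obtain (2.2). $\square$
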